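\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\lebe}{\operatorname{L}}
\newcommand{\sobo}{\operatorname{W}}
\newcommand{\hold}{\operatorname{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
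\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Nonlinear Korn inequalities for rotation fields]{Nonlinear Korn inequalities for rotation fields\\ with conformal curvature energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\le p<3$ we characterise the isotropic linear maps $\mathscr B$ for which the inequality
\[
\norm{\nabla R}_{\lebe^p(\Omega)}\le c\Big(\norm{\mathscr B[R^\top\Curl R]}_{\lebe^p(\Omega)}+\inf_{A\in\SO}\norm{R-A}_{\lebe^2(\Omega)}\Big)
\]
holds for all rotation fields $R\colon\Omega\to\SO$ on John domains $\Omega\subset\R^3$. No boundary condition and no smallness are imposed. It is necessary and sufficient that $\mathscr B$ controls the trace-free symmetric part. For $\mathscr B=\dev\sym$, and unlike in the linear theory, the inequality fails for $p\geq3$, and the fields of zero energy form a family of dimension seven instead of ten. As a consequence, the geometrically exact Cosserat model with conformal curvature energy has minimisers.
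\end{abstract}
\maketitle

\section{Introduction}
\subsection{Korn-type inequalities for rotations}
A field of rotations $R\colon\Omega\subset\R^3\to\SO$ describes the microstructure of a Cosserat body, or the orientation of an unstrained crystal lattice. Its curl determines its whole gradient. As shown by \textsc{Neff \& M\"unch} \cite{NM}, one has pointwise
\begin{equation}\label{eq:NM}
|\nabla R|\le c\,|R^\top\Curl R|.
\end{equation}
The dislocation density $K=R^\top\Curl R$ may therefore serve as the curvature variable of the body. An isotropic quadratic curvature energy then takes the form
\begin{equation}\label{eq:energy}
\int_\Omega\alpha_1|\dev\sym K|^2+\alpha_2|\skw K|^2+\alpha_3(\tr K)^2\,\mathrm dx .
\end{equation}
If all three moduli are positive, \eqref{eq:NM} makes this energy coercive.

The \emph{conformal} curvature energy, advocated in the linear setting by \textsc{Neff \& Jeong} \cite{NJ}, is the case $\alpha_2=\alpha_3=0$. It sees five of the nine components of $K$, so no pointwise estimate is available. The question is whether it is coercive nonetheless. More generally, for a linear map $\mathscr B$ on $\R^{3\times3}$, we ask whether
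\begin{equation}\label{eq:NK}
\norm{\nabla R}_{\lebe^p(\Omega)}\le c\Big(\norm{\mathscr B[R^\top\Curl R]}_{\lebe^p(\Omega)}+\inf_{A\in\SO}\norm{R-A}_{\lebe^2(\Omega)}\Big).\tag{NK}
\end{equation}
Since rotations are bounded, \eqref{eq:NK} bounds $\nabla R$ in terms of the curvature energy alone.

\subsection{Context and main results}
We first recall what is known for infinitesimal and for finite rotations.

\emph{The linear case.} For $R\approx\one+\Anti v$, the tensor $\dev\sym K$ reduces to $-\dev\sym\nabla v$. Inequality \eqref{eq:NK} then corresponds to the trace-free Korn inequality \cite{Dain,Res}. It holds for every $1<p<\infty$, and its kernel is the ten-dimensional space of conformal Killing fields. On this basis \textsc{Jeong \& Neff} \cite{JN} proved well-posedness of the linear conformal Cosserat model. \textsc{Lewintan, M\"uller \& Neff} \cite{LMN} extended the inequality to incompatible matrix fields $P$, which they control by $\sym P$ and $\dev\sym\Curl P$.

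\emph{The nonlinear case.} The rigidity estimate of \textsc{Friesecke, James \& M\"uller} \cite{FJM} was extended to incompatible fields in \cite{CG,MSZ}. These extensions involve the full curl. Likewise, the existence theorems for geometrically exact Cosserat bodies in \cite{LNO,NBO} assume that the energy controls all of $K$. To our knowledge, \eqref{eq:NK} has not been established for any non-injective $\mathscr B$.

The linear theory is not a reliable guide here, as the following construction shows. We identify $\R^3$ with the imaginary quaternions, and write $\mathcal R(\psi)y=\psi y\psi^{-1}$ for the rotation induced by a quaternion $\psi\neq0$.

\begin{example}\label{ex:bubble}
Let $\chi\in\hold_c^\infty(B_1;[0,1])$ be equal to $1$ on $B_{1/2}$. For $0<t<1$ put
\[
\psi_t=1-\chi+\chi\,(t+x),\qquad R_t=\mathcal R(\psi_t).
\]
Then $R_t$ is smooth and equals $\one$ outside $B_1$. Outside $B_{1/2}$ we have $|\psi_t|^2\geq\frac15$, so $\nabla R_t$ is bounded there uniformly in $t$. Inside $B_{1/2}$, formulas \eqref{eq:Nye} and \eqref{eq:standard} below give
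\[
\dev\sym(R_t^\top\Curl R_t)=0,\qquad |\nabla R_t|\geq 4\,(t^2+|x|^2)^{-1/2}.
\]
Let $\mathscr B=\dev\sym$ and $t\to0$. The right-hand side of \eqref{eq:NK} stays bounded, while $\norm{\nabla R_t}_{\lebe^p}\to\infty$ for every $p\geq3$. By rescaling, \eqref{eq:NK} fails for these $p$ on every bounded domain, even for fields equal to $\one$ near the boundary.
\end{example}

Our main result, Theorem~\ref{thm:main}, shows that for $p\geq2$ this is the only obstruction:
\[
\eqref{eq:NK}\text{ holds with }\mathscr B=\dev\sym\text{ on John domains}\iff p<3 .
\]
It also shows that \eqref{eq:energy} is coercive on all John domains precisely when $\alpha_1>0$. The proof rests on a Liouville theorem, Theorem~\ref{thm:Liouville}, which identifies all fields with $\dev\sym K=0$. We do not decide the range $1<p<2$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the basic identities for rotation fields and two results quoted from the literature. Theorems~\ref{thm:main} and~\ref{thm:Liouville} are proved in Section~\ref{sec:main}, together with versions for partial boundary conditions and for strained fields. In Section~\ref{sec:examples} we apply them to Cosserat elasticity and show that three natural strengthenings are false.

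\section{Notation and preliminaries}\label{sec:prelim}
\subsection{General notation}
For $X\in\R^{3\times3}$, we denote by $\sym X$, $\skw X$ and $\dev X$ the symmetric, skew-symmetric and trace-free parts, and by $\Cof X$ the cofactor matrix. We set $\Anti(a)b=a\times b$. The matrix curl is $(\Curl P)_{lk}=\epsilon_{kij}\partial_iP_{lj}$, with summation over repeated indices. For a ball $B$, the ball $\Lambda B$ has the same centre and $\Lambda$ times the radius, and
\[
[f]_{q,B}=\Big(\fint_B|f|^q\,\mathrm dx\Big)^{1/q}.
\]

Let $\Omega$ be a bounded domain and $d(x)=\dist(x,\partial\Omega)$. We call $\Omega$ a \emph{John domain} if there are $x_*\in\Omega$ and $J\geq1$ with the following property. Every $x\in\Omega$ is joined to $x_*$ by a curve $\gamma$ in $\Omega$, parametrised by arclength from $x$, such that $d(\gamma(s))\geq s/J$. Bounded Lipschitz domains are John domains.

\subsection{Rotation fields}
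Let $R\in\sobo^{1,2}_\loc(\Omega;\SO)$. Its \emph{curvature} $\Gamma$ and its \emph{conformal curvature} $S$ are defined by
\[
\partial_jR=R\Anti(\Gamma e_j),\qquad S=\dev\sym\Gamma .
\]
Both are unchanged when $R$ is replaced by $AR$ with a constant $A\in\SO$. Direct calculation gives
\begin{equation}\label{eq:Nye}
|\nabla R|^2=2|\Gamma|^2,\qquad R^\top\Curl R=(\tr\Gamma)\one-\Gamma^\top,
\end{equation}
the second identity being Nye's formula. In particular $\dev\sym(R^\top\Curl R)=-S$. Moreover, in the sense of distributions,
\[
\partial_i(R^\top\partial_jR)-\partial_j(R^\top\partial_iR)=\partial_iR^\top\partial_jR-\partial_jR^\top\partial_iR,
\]
which is the compatibility condition
\begin{equation}\label{eq:flat}
\Curl\Gamma+\Cof\Gamma=0 .
\end{equation}

For a triple $X=(X_1,X_2,X_3)$ of matrices put
\[
N(X)=\langle X_ie_i,X_je_j\rangle-\langle X_je_i,X_ie_j\rangle .
\]
Up to sign, $N(\nabla R)$ is the saddle-splay null Lagrangian of liquid crystal theory (see \cite{HKL}), summed over the rows of $R$.

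\begin{lemma}\label{lem:null}
\begin{enumerate}
\item[(a)] If $X_j=A\Anti(Ge_j)$ with $A\in\SO$ and $G\in\R^{3\times3}$, then
\[
|G|^2+\tfrac13(\tr G)^2=2|\dev\sym G|^2+N(X).
\]
\item[(b)] If $u\in\sobo^{1,2}_\loc(\Omega;\R^{3\times3})$ and $\zeta\in\hold_c^\infty(\Omega)$, then
\[
\int\zeta N(\nabla u)\,\mathrm dx=\int\partial_j\zeta\,\langle ue_i,\partial_iu\,e_j\rangle-\partial_i\zeta\,\langle ue_i,\partial_ju\,e_j\rangle\,\mathrm dx .
\]
\item[(c)] If $R\in\sobo^{1,2}_\loc(\Omega;\SO)$, $A\in\SO$ and $\chi\in\hold_c^\infty(\Omega)$, then
\begin{equation}\label{eq:Cacc}
\int\chi^2|\Gamma|^2\,\mathrm dx\le4\int\chi^2|S|^2\,\mathrm dx+c\int|\nabla\chi|^2|R-A|^2\,\mathrm dx .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lagrange's identity for cross products, the two sums in $N(X)$ equal $|G|^2-\tr(G^2)$ and $|G|^2-(\tr G)^2$. Hence
\[
N(X)=(\tr G)^2-\tr(G^2)=\tfrac23(\tr G)^2+|\skw G|^2-|\dev\sym G|^2,
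\]
and (a) follows. Assertion (b) is an integration by parts for smooth $u$ and extends by density. For (c), multiply (a) by $\chi^2$, apply (b) to $u=R-A$, and use Young's inequality.
\end{proof}

We call $R$ a \emph{standard field} if it is constant or of the form
\[
R(x)=A\,\mathcal R(t+x-x_0),\qquad A\in\SO,\quad t\in\R,\quad x_0\in\R^3 .
\]
The curvature of $\mathcal R(\psi)$ satisfies $\Gamma e_j=2\operatorname{Im}(\psi^{-1}\partial_j\psi)$. Writing $y=x-x_0$, we obtain for a non-constant standard field
\begin{equation}\label{eq:standard}
\Gamma=2\,\frac{t\one-\Anti y}{t^2+|y|^2},\qquad \frac8{t^2+|y|^2}\le|\Gamma|^2\le\frac{12}{t^2+|y|^2}.
\end{equation}
Thus standard fields have $S=0$ and lie in $\sobo^{1,q}_\loc(\R^3)$ for all $q<3$. They are real analytic, except at $x_0$ when $t=0$.

Let $\mathcal M$ be the set of all matrix fields on $\R^3$ which are either affine or a constant multiple of the curvature of a standard field. This set is invariant under translations and dilations.

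\begin{lemma}\label{lem:RH}
Let $1\le q<3$ and $\Lambda\geq1$. Then $[G]_{q,\Lambda B}\le c(q,\Lambda)\,[G]_{1,B}$ for all $G\in\mathcal M$ and all balls $B$.
\end{lemma}

\begin{proof}
For affine fields this follows from the equivalence of norms in finite dimensions and scaling. By \eqref{eq:standard} it remains to consider $g(x)=(|t|+|x-x_0|)^{-1}$. Let $B=B_r(z)$ and $\rho=r+|t|+|z-x_0|$, so that $g\geq1/\rho$ on $B$. If $\rho\geq4\Lambda r$, then $g\le2/\rho$ on $\Lambda B$. Otherwise $[g]_{q,\Lambda B}\le c/r\le c/\rho$, because $q<3$.
\end{proof}

\subsection{Two auxiliary results}
The first describes the kernel of the linearised operator.

\begin{lemma}[\cite{Dain,Res}]\label{lem:Killing}
If $V\subset\R^3$ is a domain and $v\in\sobo^{1,2}_\loc(V;\R^3)$ satisfies $\dev\sym\nabla v=0$, then $v$ is a polynomial of degree at most two.
\end{lemma}

The second is \textsc{Shen}'s form of the real-variable method of \textsc{Caffarelli \& Peral} \cite{CP}.

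\begin{lemma}[{\cite[Thm.~4.2.3]{Shen}}]\label{lem:Shen}
Given $2<p<q$ and $N_1,N_2>1$, there are $\eta_0\in(0,1)$ and $c>0$ with the following property. Let $B_0\subset\R^3$ be a ball, $F\in\lebe^2(4B_0)$ and $f\in\lebe^p(4B_0)$. Suppose that for every ball $B\subset2B_0$ with $|B|\le4^{-3}|B_0|$ there are functions $F_B,H_B$ such that $|F|\le|F_B|+|H_B|$ on $2B$ and
\[
[H_B]_{q,2B}\le N_1\big([F]_{2,4B}+[f]_{2,4B}\big),\qquad [F_B]_{2,2B}\le N_2[f]_{2,4B}+\eta_0[F]_{2,4B}.
\]
Then $F\in\lebe^p(B_0)$ and $[F]_{p,B_0}\le c\,([F]_{2,4B_0}+[f]_{p,4B_0})$.
\end{lemma}

\section{Nonlinear Korn inequalities}\label{sec:main}
\subsection{The main results and their proofs}
Throughout, $\mathscr B$ is an isotropic linear map, that is,
\[
\mathscr B[X]=a_1\dev\sym X+a_2\skw X+a_3(\tr X)\one,\qquad a_1,a_2,a_3\in\R .
\]

\begin{theorem}[Korn inequality for rotation fields]\label{thm:main}
For $2\le p<3$, the following are equivalent:
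\begin{enumerate}
\item[(a)] For every John domain $\Omega\subset\R^3$ there is $c=c(\Omega,p,\mathscr B)$ such that \eqref{eq:NK} holds for all $R\in\sobo^{1,2}_\loc(\Omega;\SO)$.
\item[(b)] $a_1\neq0$.
\end{enumerate}
For $\mathscr B=\dev\sym$ and $3\le p\le\infty$, inequality \eqref{eq:NK} fails on every bounded domain.
\end{theorem}

\begin{theorem}[Liouville theorem]\label{thm:Liouville}
Let $\Omega\subset\R^3$ be a domain and $R\in\sobo^{1,2}_\loc(\Omega;\SO)$. Then $\dev\sym(R^\top\Curl R)=0$ if and only if $R$ is the restriction of a standard field.
\end{theorem}

Two comments precede the proofs.

\begin{remark}
Assertion (a) includes a regularity statement: if the right-hand side of \eqref{eq:NK} is finite, then $R\in\sobo^{1,p}(\Omega)$. If $p=2$ and $R$ is constant near $\partial\Omega$, Lemma~\ref{lem:null} gives $\norm{\Gamma}_{\lebe^2}^2\le2\norm{S}_{\lebe^2}^2$ at once. The difficulty lies in removing the boundary condition and in passing to $p>2$.
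\end{remark}

\begin{remark}
Standard fields are induced by the twistor spinors of flat space. For smooth fields, the equation $S=0$ is related to the Einstein--Weyl structures studied in \cite{ET,GT}. We do not use that theory and give a direct proof, which also covers weak solutions.
\end{remark}

Both theorems rely on the following compactness property.

\begin{lemma}\label{lem:compact}
Let $V\subset\R^3$ be a domain, and let $R_n\in\sobo^{1,2}_\loc(V;\SO)$ and $\eps_n>0$ satisfy
\[
\norm{\Gamma_n}_{\lebe^2(V)}\le\eps_n,\qquad\norm{S_n}_{\lebe^2(V)}=o(\eps_n),\qquad\eps_n\to\eps\in[0,\infty].
\]
Then a subsequence of $G_n=\Gamma_n/\eps_n$ converges strongly in $\lebe^2_\loc(V)$ to a field $G$. If $\eps=0$, then $G$ is affine. If $\eps=\infty$, then $G=0$. Otherwise $\eps G$ is the curvature of some $R\in\sobo^{1,2}_\loc(V;\SO)$ with $S=0$.
\end{lemma}

\begin{proof}
If $\eps=\infty$, divide \eqref{eq:Cacc} by $\eps_n^2$ and use that $R_n$ is bounded.

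Now let $\eps<\infty$ and fix a ball $B\Subset V$. After multiplying $R_n$ from the left by a constant rotation, we may assume that $\one$ is a rotation closest to the mean of $R_n$ over $B$. Since $V$ is connected, Poincar\'e's inequality shows that $u_n=(R_n-\one)/\eps_n$ is bounded in $\sobo^{1,2}_\loc(V)$. Along a subsequence, $u_n\to u$ weakly in $\sobo^{1,2}_\loc$, strongly in $\lebe^2_\loc$ and almost everywhere. Hence $R_n\to R=\one+\eps u$ boundedly almost everywhere, and $R$ takes values in $\SO$.

From $\partial_ju_n=R_n\Anti(G_ne_j)$ we infer that $G_n\rightharpoonup G$ in $\lebe^2_\loc$, where
\begin{equation}\label{eq:limit}
\partial_ju=R\Anti(Ge_j),\qquad\dev\sym G=0 .
\end{equation}
If $\eps>0$, then $\eps G$ is the curvature of $R$. If $\eps=0$, then $R=\one$ and $G=\nabla v$, where $\Anti v=\skw u$. In this case $G$ is affine by Lemma~\ref{lem:Killing}.

Finally, let $0\le\zeta\in\hold_c^\infty(V)$. Lemma~\ref{lem:null}(b) gives $\int\zeta N(\nabla u_n)\to\int\zeta N(\nabla u)$. Applying Lemma~\ref{lem:null}(a) to $\nabla u_n$ and to $\nabla u$, we obtain
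\[
\int\zeta\big(|G_n|^2+\tfrac13(\tr G_n)^2\big)\,\mathrm dx\to\int\zeta\big(|G|^2+\tfrac13(\tr G)^2\big)\,\mathrm dx .
\]
Together with the weak convergence, this yields strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Liouville}]
Standard fields satisfy $S=0$ by \eqref{eq:standard}. Conversely, assume $S=0$ and write $\Gamma=2G$ with $G=\lambda\one+\Anti w$. Then \eqref{eq:flat} becomes
\begin{equation}\label{eq:flatG}
\Curl G+2\Cof G=0 .
\end{equation}

\emph{Step 1: Partial regularity.} We use the blow-up method of \cite{GM}. For $B_r(x)\Subset\Omega$ let $E(x,r)=r^{-1}\int_{B_r(x)}|\Gamma|^2$. This quantity is invariant under rescaling. Every affine field $H$ satisfies $\theta^{-1}\int_{B_\theta}|H|^2\le c\,\theta^2\int_{B_1}|H|^2$ for $0<\theta<1$. Fix $\theta$ with $c\,\theta^2<\theta^{3/2}$. Arguing by contradiction with the case $\eps=0$ of Lemma~\ref{lem:compact}, we find $\eps_0>0$ such that
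\[
E(x,r)<\eps_0\quad\Longrightarrow\quad E(x,\theta r)\le\theta^{3/2}E(x,r).
\]

Let $\Omega_{\rm reg}$ be the set of points $x$ with $E(x,r)<\eps_0$ for some $r$. It is open. As $|\Gamma|^2\in\lebe^1_\loc$, the standard density theorem gives $\mathscr H^1(\Omega\setminus\Omega_{\rm reg})=0$, so $\Omega_{\rm reg}$ is connected. Iterating the decay estimate, we get
\begin{equation}\label{eq:Morrey}
\int_{B_\rho(y)}|\Gamma|^2\,\mathrm dx\le c\,\rho^{5/2}
\end{equation}
for all small $\rho$, locally uniformly in $y\in\Omega_{\rm reg}$.

The operator $\Curl$ is not elliptic. As in \cite{GLN,GLV}, we restrict it to the kernel of the algebraic map under consideration, here $\dev\sym$. This restriction is elliptic, since no non-zero matrix $\lambda\one+\Anti w$ has rank one. By \eqref{eq:flatG}, $G$ is thus locally the sum of a smooth field and the convolution of a cut-off of $\Cof G$ with a kernel bounded by $c|x|^{-2}$. By \eqref{eq:Morrey} this convolution is locally bounded in $\Omega_{\rm reg}$. Elliptic bootstrapping in \eqref{eq:flatG} then shows that $G$, and hence $R$, is smooth in $\Omega_{\rm reg}$.

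\emph{Step 2: The smooth case.} We work in $\Omega_{\rm reg}$. The entries of the two terms in \eqref{eq:flatG} are
\[
(\Curl G)_{lk}=\epsilon_{kil}\partial_i\lambda+\delta_{kl}\dv w-\partial_lw_k,\qquad(\Cof G)_{lk}=\lambda^2\delta_{kl}-\lambda\epsilon_{kil}w_i+w_kw_l .
\]
The trace of \eqref{eq:flatG} is $\dv w=-3\lambda^2-|w|^2$. With $\mu=\lambda^2+|w|^2$ and $F=\nabla\lambda-2\lambda w$, equation \eqref{eq:flatG} therefore reads
\begin{equation}\label{eq:w}
\partial_lw_k=2w_kw_l-\mu\delta_{kl}+\epsilon_{kil}F_i .
\end{equation}
It follows that $\curl w=2F$, that $\dv F=0$, and that $\nabla\mu=2\lambda F+2\mu w+2\,w\times F$.

We claim that $F=0$. Apply $\epsilon_{jml}\partial_m$ to \eqref{eq:w}. The left-hand side vanishes, and the three terms on the right contribute
\begin{align*}
2\epsilon_{jml}\partial_m(w_kw_l)&=6F_jw_k-2\langle F,w\rangle\delta_{jk}-2\mu\epsilon_{jkm}w_m,\\
-\epsilon_{jmk}\partial_m\mu&=2\lambda\epsilon_{jkm}F_m+2\mu\epsilon_{jkm}w_m+2(w_jF_k-w_kF_j),\\
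\epsilon_{jml}\epsilon_{kil}\partial_mF_i&=-\partial_kF_j .
\end{align*}
Adding these identities gives
\[
\partial_kF_j=4F_jw_k+2w_jF_k-2\langle F,w\rangle\delta_{jk}+2\lambda\epsilon_{jkm}F_m .
\]
Multiplication by $2F_j$ yields $\nabla|F|^2=8|F|^2w$. On the open set $\{F\neq0\}$ we thus have $w=\frac18\nabla\log|F|^2$, and so $2F=\curl w=0$ there. Hence this set is empty.

Consequently $(R,\lambda,w)$ solves the closed system
\[
\partial_jR=2R\Anti(\lambda e_j+w\times e_j),\qquad\nabla\lambda=2\lambda w,\qquad\nabla w=2\,w\otimes w-\mu\one .
\]
By uniqueness for ordinary differential equations along segments, a solution is locally determined by its value at one point $z$. Standard fields solve the same system and attain every possible value at $z$. Indeed, if $\mu(z)=0$ we take a constant field. Otherwise we take $t=\lambda(z)/\mu(z)$ and $x_0=z+w(z)/\mu(z)$, and then adjust $A$.

So $R$ agrees with a standard field near each point of $\Omega_{\rm reg}$. Two standard fields which agree on an open set are identical, by analyticity. Since $\Omega_{\rm reg}$ is connected and has full measure, the proof is complete.
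\end{proof}

Theorem~\ref{thm:Liouville} shows that every limit in Lemma~\ref{lem:compact} belongs to $\mathcal M$. This gives an approximation result which holds at all amplitudes.

\begin{lemma}\label{lem:approx}
For all $\theta,\delta\in(0,1]$ there is $c(\theta,\delta)$ with the following property. Let $K$ be a non-empty compact connected subset of a closed ball of radius $r$, and put $U=K+B_{\theta r}$ and $U'=K+B_{\theta r/2}$. Then for every $R\in\sobo^{1,2}(U;\SO)$ there is $G\in\mathcal M$ such that
\[
\norm{\Gamma-G}_{\lebe^2(U')}\le\delta\norm{\Gamma}_{\lebe^2(U)}+c(\theta,\delta)\norm{S}_{\lebe^2(U)} .
\]
\end{lemma}

\begin{proof}
We may assume $K\subset\overline{B_1}$ and $r=1$. If the claim is false, there are $K_n$ and $R_n$ such that, with $\eps_n=\norm{\Gamma_n}_{\lebe^2(U_n)}$,
\begin{equation}\label{eq:contra}
\norm{\Gamma_n-G}_{\lebe^2(U_n')}>\delta\eps_n+n\norm{S_n}_{\lebe^2(U_n)}\qquad\text{for all }G\in\mathcal M .
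\end{equation}
The choice $G=0$ shows that $\eps_n>0$ and $\norm{S_n}_{\lebe^2(U_n)}\le\eps_n/n$.

Along a subsequence, $\eps_n$ converges in $[0,\infty]$, and $K_n$ converges in the Hausdorff distance to a compact connected set $K$. The open set $V=K+B_{0.9\theta}$ is connected. For large $n$ we have $V\subset U_n$ and $U_n'\subset K+B_{0.6\theta}\Subset V$. By Lemma~\ref{lem:compact} and Theorem~\ref{thm:Liouville}, a further subsequence of $\Gamma_n/\eps_n$ converges in $\lebe^2(K+B_{0.6\theta})$ to some $G\in\mathcal M$. Since $\eps_nG\in\mathcal M$, this contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is Example~\ref{ex:bubble}. We first prove (b)$\Rightarrow$(a). By \eqref{eq:Nye} we have $|\mathscr B[R^\top\Curl R]|\geq|a_1||S|$. It therefore suffices to show that, whenever $S\in\lebe^p(\Omega)$ and $A\in\SO$,
\begin{equation}\label{eq:goal}
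\norm{\Gamma}_{\lebe^p(\Omega)}\le c\,\big(\norm{S}_{\lebe^p(\Omega)}+\norm{R-A}_{\lebe^2(\Omega)}\big).
\end{equation}

\emph{Step 1: Interior estimate.} We claim that for every ball $B_0$ with $4B_0\Subset\Omega$,
\begin{equation}\label{eq:interior}
[\Gamma]_{p,B_0}\le c(p)\big([\Gamma]_{2,4B_0}+[S]_{p,4B_0}\big).
\end{equation}
This is trivial for $p=2$. For $p>2$, fix $q\in(p,3)$ and let $B$ be a ball as in Lemma~\ref{lem:Shen}. Lemma~\ref{lem:approx} with $K=\overline{2B}$ and $\theta=1$ provides $G\in\mathcal M$ such that
\[
[\Gamma-G]_{2,2B}\le3\delta[\Gamma]_{2,4B}+3[f]_{2,4B},\qquad f=c(1,\delta)|S| .
\]
By Lemma~\ref{lem:RH},
\[
[G]_{q,2B}\le c\,[G]_{2,2B}\le N_1\big([\Gamma]_{2,4B}+[f]_{2,4B}\big),
\]
where $N_1$ does not depend on $\delta\in(0,1]$. Let $\eta_0$ be given by Lemma~\ref{lem:Shen} for this $N_1$ and $N_2=3$, and choose $\delta=\eta_0/3$. The lemma, applied with $F=|\Gamma|$, $F_B=|\Gamma-G|$ and $H_B=|G|$, gives \eqref{eq:interior}.

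Combining \eqref{eq:interior} with \eqref{eq:Cacc}, we obtain for balls $B$ of radius $r$ with $8B\Subset\Omega$
\begin{equation}\label{eq:CaccP}
[\Gamma]_{p,B}\le c\,\big(r^{-1}[R-A]_{2,8B}+[S]_{p,8B}\big).
\end{equation}

\emph{Step 2: An estimate across boundary layers.} By scaling we may assume $d(x_*)=1$. For $j\geq0$ put
\[
\Omega_j=\{x\in\Omega\colon2^{-j}\le d(x)<2^{1-j}\},\qquad T_j=\int_{\Omega_j}|\Gamma|^p\,\mathrm dx,\qquad\Sigma_j=\int_{\Omega_j}|S|^p\,\mathrm dx .
\]
Fix an integer $m_0$ with $2^{m_0}\geq2(J+1)$. We claim that there is $c_0=c_0(p,J)$ such that for all integers $m,k\geq1$ and all $\eta>0$, with $m'=m+m_0$,
\begin{equation}\label{eq:layers}
\sum_{j=k+1}^{k+m}T_j\le c_0(T_k+T_{k+1})+\eta\sum_{j=k-1}^{k+m'}T_j+c(m,\eta)\sum_{j=k-1}^{k+m'}\Sigma_j .
\end{equation}
The point is that $c_0$ does not depend on $m$. In this step, constants denoted by $c$ without arguments depend only on $p$ and $J$.

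Let $r=2^{-k}$ and $\rho=2^{-m-1}r/(J+1)$. Choose a maximal $r/4$-separated set $\{y_i\}$ in $\{x\in\Omega\colon d(x)=r\}$, and put $B^i=B_{r/4}(y_i)$. Let $K_i$ be the connected component containing $y_i$ of the compact set
\[
\{x\in\Omega\colon|x-y_i|\le(J+1)r,\ 2\rho\le d(x)\le2r\}.
\]
Then $\overline{B^i}\subset K_i$ and $B^i\subset\Omega_k\cup\Omega_{k+1}$.

The sets $K_i$ cover $\Omega_{k+1}\cup\dots\cup\Omega_{k+m}$. Indeed, let $2^{-m}r\le d(x)<r$, and follow a John curve from $x$ up to its first point with $d=r$. This arc has length at most $Jr$ and ends in some $\overline{B^i}$. Along it,
\[
r\geq d(\gamma(s))\geq\max\{s/J,\,d(x)-s\}\geq\frac{d(x)}{J+1}\geq2\rho .
\]
Hence the arc lies in $K_i$.

Put $U_i=K_i+B_\rho$ and $U_i'=K_i+B_{\rho/2}$. Then $U_i\Subset\Omega$, and $U_i$ is contained both in $\Omega_{k-1}\cup\dots\cup\Omega_{k+m'}$ and in $B_{(J+2)r}(y_i)$. In particular, the overlap of the $U_i$ is bounded in terms of $J$. Let $G_i\in\mathcal M$ be given by Lemma~\ref{lem:approx} for $K_i$, with $\theta=\rho/((J+1)r)$ and some $\delta$ to be chosen. Note that $\theta$ depends only on $m$ and $J$.

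Cover $K_i$ by balls $D$ of radius $\rho/8$ centred in $K_i$, such that the balls $4D\subset U_i'$ have bounded overlap. By \eqref{eq:interior} and H\"older's inequality,
\[
\int_D|\Gamma|^p\le c\int_{4D}|G_i|^p+c\,\rho^{3-3p/2}\norm{\Gamma-G_i}^p_{\lebe^2(4D)}+c\int_{4D}|S|^p .
\]
Lemma~\ref{lem:RH}, which applies because $p<3$, gives
\[
\int_{U_i'}|G_i|^p\le c\,r^3[G_i]_{2,B^i}^p\le c\int_{B^i}|\Gamma|^p+c\,r^{3-3p/2}\norm{\Gamma-G_i}^p_{\lebe^2(B^i)} .
\]
We sum over $D$ and use $p\geq2$ and $\rho\le r$. This yields
\[
\int_{K_i}|\Gamma|^p\le c\int_{B^i}|\Gamma|^p+c\,\rho^{3-3p/2}\norm{\Gamma-G_i}^p_{\lebe^2(U_i')}+c\int_{U_i}|S|^p .
\]
By the choice of $G_i$ and H\"older's inequality, the middle term is at most
\[
c(m)\,\delta^p\int_{U_i}|\Gamma|^p+c(m,\delta)\int_{U_i}|S|^p .
\]
Summing over $i$ and choosing $\delta$ small in terms of $m$ and $\eta$, we arrive at \eqref{eq:layers}.

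\emph{Step 3: Absorption.} We do not know yet that $\sum_jT_j$ is finite, so we introduce weights. Covering $\Omega_j$ by balls of radius $2^{-j}/10$ and using \eqref{eq:CaccP} and the boundedness of $R$, we get $T_j\le c\,(2^{pj}+\norm{S}_{\lebe^p(\Omega)}^p)$. For $n\in\mathbb N$ let $\omega_j=\min\{1,16^{n-j}\}$. Then
\[
X_n=\sum_{j\geq0}\omega_jT_j<\infty .
\]

Multiply \eqref{eq:layers} by $\omega_k$ and sum over $k\geq1$. The weights are non-increasing and satisfy $\omega_k\le16\,\omega_{k+1}$. Hence
\[
m\Big(X_n-\sum_{j=0}^mT_j\Big)\le\big(17c_0+\eta\,(m'+2)16^{m'}\big)X_n+c(m,\eta)\norm{S}^p_{\lebe^p(\Omega)} .
\]
First fix $m\geq17c_0+2$, and then $\eta$ such that $\eta\,(m'+2)16^{m'}\le1$. We obtain
\[
X_n\le m\sum_{j=0}^mT_j+c\norm{S}^p_{\lebe^p(\Omega)} .
\]
Letting $n\to\infty$ gives
\[
\int_\Omega|\Gamma|^p\,\mathrm dx\le c\int_{\{d\geq2^{-m}\}}|\Gamma|^p\,\mathrm dx+c\norm{S}^p_{\lebe^p(\Omega)} .
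\]
The set $\{d\geq2^{-m}\}$ is a compact subset of $\Omega$, and finitely many applications of \eqref{eq:CaccP} complete the proof of \eqref{eq:goal}.

It remains to prove (a)$\Rightarrow$(b). Let $a_1=0$ and $\Omega=(0,1)^3$. For small $\eps>0$ and $L\geq1$ put
\[
v=\eps\,e^{-Lx_3}(\sin Lx_1,\,0,\,\cos Lx_1)^\top,\qquad R=\exp(\Anti v).
\]
The field $v$ is the gradient of a harmonic function, so $\nabla v$ is symmetric and trace-free. Moreover $|\Gamma-\nabla v|\le c\,\eps|\nabla v|$, and \eqref{eq:Nye} gives $|\mathscr B[R^\top\Curl R]|\le c\,\eps|\nabla v|$. Since $\norm{\nabla v}_{\lebe^p}$ is comparable to $\eps L^{1-1/p}$, we can choose $L$ such that $\norm{\nabla v}_{\lebe^p}=\eps^{-1/2}$. As $\eps\to0$, the left-hand side of \eqref{eq:NK} tends to infinity and the right-hand side tends to zero.
\end{proof}

\subsection{Boundary conditions and strained fields}
The lower-order term in \eqref{eq:NK} can be dropped if the rotation is prescribed on part of the boundary.

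\begin{corollary}\label{cor:Dirichlet}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $\Sigma\subset\partial\Omega$ be a Borel set of positive area, and let $2\le p<3$. Then every $R\in\sobo^{1,p}(\Omega;\SO)$ with $R=\one$ on $\Sigma$ satisfies
\[
\norm{R-\one}_{\sobo^{1,p}(\Omega)}\le c(\Omega,\Sigma,p)\,\norm{\dev\sym(R^\top\Curl R)}_{\lebe^p(\Omega)} .
\]
\end{corollary}

\begin{proof}
Otherwise there are such fields $R_n$ with $\norm{R_n-\one}_{\sobo^{1,p}}>n\norm{S_n}_{\lebe^p}$. The numbers $\eps_n=\norm{R_n-\one}_{\lebe^p}$ are positive and bounded. By Theorem~\ref{thm:main}, $u_n=(R_n-\one)/\eps_n$ is bounded in $\sobo^{1,p}(\Omega)$, and $S_n/\eps_n\to0$ in $\lebe^p$. Along a subsequence, $\eps_n\to\eps$ and $u_n\rightharpoonup u$, where $\norm{u}_{\lebe^p}=1$ and $u=0$ on $\Sigma$. As in Lemma~\ref{lem:compact}, the limit satisfies \eqref{eq:limit} with $R=\one+\eps u$.

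Suppose that $\eps>0$. Then $R$ is a standard field which equals $\one$ on $\Sigma$. We have $\mathcal R(\psi)=\mathcal R(\psi')$ only if $\psi'\in\R\psi$, so each level set of a non-constant standard field lies in a line. Hence $R=\one$ and $u=0$, a contradiction.

Suppose that $\eps=0$. By \eqref{eq:limit}, $\sym u$ is constant, hence zero. So $u=\Anti v$, where $\dev\sym\nabla v=0$ and $v=0$ on $\Sigma$, and $v$ is a polynomial of degree at most two. At almost every point of $\Sigma$ the tangential derivatives of $v$ vanish, so $\nabla v=a\otimes\nu$ with a unit normal $\nu$. Since $\dev\sym(a\otimes\nu)=0$ forces $a=0$, the affine field $\nabla v$ vanishes on a set of positive area, and therefore on a plane. If $\nu$ is normal to this plane, the symmetry of second derivatives gives $\partial_k\nabla v=\nu_k\,a\otimes\nu$ for some $a\in\R^3$. Again $a=0$. Thus $v=0$, a contradiction.
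\end{proof}

Applying the corollary on balls, rescaling, and using Sobolev's inequality, we obtain for $2\le p<3$
\begin{equation}\label{eq:full}
\norm{R-\one}_{\lebe^{3p/(3-p)}(\R^3)}+\norm{\nabla R}_{\lebe^p(\R^3)}\le c(p)\,\norm{\dev\sym(R^\top\Curl R)}_{\lebe^p(\R^3)}
\end{equation}
for all $R\in\sobo^{1,p}_\loc(\R^3;\SO)$ which equal $\one$ outside a compact set.

For a general matrix field $P$, a natural dislocation density is $(\Curl P)P^\top$. Up to transposition and the factor $\det P$, this is the tensor of \textsc{Cermelli \& Gurtin} \cite{CeG}. If $P=R$ is a rotation, it is conjugate to $R^\top\Curl R$.

\begin{corollary}\label{cor:strain}
Let $\Omega\subset\R^3$ be a John domain and $2\le p<3$. There are $\eps,c>0$ such that every $P\in\sobo^{1,p}(\Omega;\R^{3\times3})$ with $\dist(P,\SO)\le\eps$ almost everywhere satisfies
\[
\norm{\nabla P}_{\lebe^p}\le c\Big(\norm{\nabla\sqrt{P^\top P}}_{\lebe^p}+\norm{\dev\sym((\Curl P)P^\top)}_{\lebe^p}+\inf_{A\in\SO}\norm{P-A}_{\lebe^2}\Big).
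\]
\end{corollary}

\begin{proof}
For small $\eps$ the polar decomposition $P=RU$ depends smoothly on $P$. We have $|U-\one|\le\eps$, $|R-A|\le2|P-A|$ and
\[
|(\Curl P)P^\top-(\Curl R)R^\top|\le c\,(\eps|\nabla R|+|\nabla U|).
\]
Apply Theorem~\ref{thm:main} to $R$ and absorb the term $c\,\eps\norm{\nabla R}_{\lebe^p}$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Cosserat elasticity with conformal curvature}
Let $\Omega$, $\Sigma$ and $p$ be as in Corollary~\ref{cor:Dirichlet}, and let $1<q<\infty$. Let $W\colon\R^{3\times3}\times\R^{3\times3}\to\R$ be convex, and assume that for some $\kappa>0$
\[
W(U,K)\geq\kappa\,\big(|U|^q+|\dev\sym K|^p\big)-\kappa^{-1}.
\]
Given $f\in\lebe^{q'}(\Omega;\R^3)$ and $\varphi_0\in\sobo^{1,q}(\Omega;\R^3)$, consider
\[
I(\varphi,R)=\int_\Omega W(R^\top\nabla\varphi,\,R^\top\Curl R)-\langle f,\varphi\rangle\,\mathrm dx .
\]
The admissible pairs are $\varphi\in\sobo^{1,q}(\Omega;\R^3)$ with $\varphi=\varphi_0$ on $\Sigma$, and $R\in\sobo^{1,p}(\Omega;\SO)$. No boundary condition is imposed on $R$.

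\begin{corollary}
If $I$ is finite at some admissible pair, then it attains its minimum.
\end{corollary}

\begin{proof}
Let $(\varphi_n,R_n)$ be a minimising sequence. Since $|R_n^\top\nabla\varphi_n|=|\nabla\varphi_n|$, Poincar\'e's inequality bounds $\varphi_n$ in $\sobo^{1,q}$ and $S_n$ in $\lebe^p$. Theorem~\ref{thm:main} then bounds $R_n$ in $\sobo^{1,p}$. Along a subsequence, both sequences converge weakly to an admissible pair $(\varphi,R)$, and $R_n\to R$ boundedly almost everywhere. Hence $R_n^\top\nabla\varphi_n\rightharpoonup R^\top\nabla\varphi$ in $\lebe^q$ and $R_n^\top\Curl R_n\rightharpoonup R^\top\Curl R$ in $\lebe^p$. The convexity of $W$ gives lower semicontinuity.
\end{proof}

For $p=q=2$, this covers the energy density
\[
\mu|\sym U-\one|^2+\mu_c|\skw U|^2+\tfrac\lambda2\big(\tr(U-\one)\big)^2+\alpha_1|\dev\sym K|^2
\]
with $\mu,\mu_c,\alpha_1>0$ and $2\mu+3\lambda>0$. It is the geometrically exact counterpart of the model in \cite{JN,NJ}.

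\subsection{No linear estimate for the distance to standard fields}
In view of \cite{FJM}, one might expect that $\norm{S}_{\lebe^2}$ bounds the $\sobo^{1,2}$-distance from $R$ to the standard fields. This is false, because three of the ten conformal Killing directions are not tangent to the seven-dimensional family.

\begin{example}
Let $\Omega=B_1$ and $b\in\R^3\setminus\{0\}$, and put
\[
v=2\langle b,x\rangle x-|x|^2b,\qquad R_\eps=\exp(\eps\Anti v).
\]
Then $\dev\sym\nabla v=0$ and $\Gamma_\eps=\eps\nabla v+O(\eps^2)$, so $S_\eps=O(\eps^2)$ uniformly. The axial vector of $\skw\Gamma_\eps$ is $2\eps\,b\times x+O(\eps^2)$. For a standard field $R$, the axial vector of $\skw\Gamma$ is a gradient, by \eqref{eq:standard}.

Since $\curl(b\times x)\neq0$, there is a divergence-free $\phi\in\hold_c^\infty(B_1;\R^3)$ with $\int\langle b\times x,\phi\rangle\neq0$. Testing both axial vectors with $\phi$, we find for all small $\eps$ and all standard fields $R$
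\[
\eps\le c\,\norm{\Gamma_\eps-\Gamma}_{\lebe^1(B_1)}\le c\,\norm{R_\eps-R}_{\sobo^{1,2}(B_1)} .
\]
So the distance can be as large as $\norm{S}_{\lebe^2}^{1/2}$.
\end{example}

\subsection{General incompatible fields}
The linear inequality of \cite{LMN} measures the strain in a Lebesgue norm only. Its direct nonlinear analogue would read
\begin{equation}\label{eq:false}
\norm{P-\one}_{\lebe^q(\R^3)}\le c\,\big(\norm{\dist(P,\SO)}_{\lebe^q(\R^3)}+\norm{\sym((\Curl P)P^\top)}_{\lebe^p(\R^3)}\big)
\end{equation}
for $P-\one\in\hold_c^\infty(\R^3;\R^{3\times3})$. This fails for all $p$ and all $q<\infty$, so some further control of the strain, as in Corollary~\ref{cor:strain}, is needed.

\begin{example}
Let $P=\lambda\nabla\phi$ with a scalar function $\lambda$. Then
\[
\big((\Curl P)P^\top\big)_{kl}=\lambda\det(\nabla\lambda,\nabla\phi_k,\nabla\phi_l),
\]
which is skew-symmetric. Fix $A\in\SO\setminus\{\one\}$. For $0<h<1$ let $\chi_h\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[1+h,\infty)$. Put
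\[
\phi_h(x)=x+\chi_h(|x|)(A-\one)x,\qquad\lambda_h(x)=\big(1+\chi_h'(|x|)^2\big)^{-1/2}.
\]
The fields $P_h=\lambda_h\nabla\phi_h$ are uniformly bounded. They equal $A$ on $B_1$ and $\one$ outside $B_{1+h}$. As $h\to0$, the right-hand side of \eqref{eq:false} tends to zero and the left-hand side does not.
\end{example}

\subsection{The exponent $p=1$}
The gradient bound in \eqref{eq:full} fails for $p=1$. Inserting $R=\exp(\eps\Anti v)$ with $v\in\hold_c^\infty(\R^3;\R^3)$ and letting $\eps\to0$ would give $\norm{\nabla v}_{\lebe^1}\le c\norm{\dev\sym\nabla v}_{\lebe^1}$, in contradiction with \textsc{Ornstein}'s non-inequality \cite{Orn}. Together with Example~\ref{ex:bubble}, this settles the gradient bound in \eqref{eq:full} for all exponents outside the interval $1<p<2$.

\begin{thebibliography}{99}
\bibitem{CP} Caffarelli, L.A.; Peral, I.: \textit{On $W^{1,p}$ estimates for elliptic equations in divergence form.} Comm. Pure Appl. Math. \textbf{51} (1998), pp. 1--21.
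\bibitem{CeG} Cermelli, P.; Gurtin, M.E.: \textit{On the characterization of geometrically necessary dislocations in finite plasticity.} J. Mech. Phys. Solids \textbf{49} (2001), pp. 1539--1568.
\bibitem{CG} Conti, S.; Garroni, A.: \textit{Sharp rigidity estimates for incompatible fields as a consequence of the Bourgain Brezis div-curl result.} C. R. Math. Acad. Sci. Paris \textbf{359} (2021), pp. 155--160.
\bibitem{Dain} Dain, S.: \textit{Generalized Korn's inequality and conformal Killing vectors.} Calc. Var. PDE \textbf{25} (2006), pp. 535--540.
\bibitem{ET} Eastwood, M.G.; Tod, K.P.: \textit{Local constraints on Einstein--Weyl geometries: the 3-dimensional case.} Ann. Global Anal. Geom. \textbf{18} (2000), pp. 1--27.
\bibitem{FJM} Friesecke, G.; James, R.D.; M\"uller, S.: \textit{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity.} Comm. Pure Appl. Math. \textbf{55} (2002), pp. 1461--1506.
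\bibitem{GT} Gauduchon, P.; Tod, K.P.: \textit{Hyper-Hermitian metrics with symmetry.} J. Geom. Phys. \textbf{25} (1998), pp. 291--304.
\bibitem{GM} Giusti, E.; Miranda, M.: \textit{Sulla regolarit\`a delle soluzioni deboli di una classe di sistemi ellittici quasi-lineari.} Arch. Ration. Mech. Anal. \textbf{31} (1968), pp. 173--184.
\bibitem{GLN} Gmeineder, F.; Lewintan, P.; Neff, P.: \textit{Korn-Maxwell-Sobolev inequalities for general incompatibilities.} Math. Models Methods Appl. Sci. \textbf{34} (2024), pp. 523--570.
\bibitem{GLV} Gmeineder, F.; Lewintan, P.; Van Schaftingen, J.: \textit{Limiting Korn-Maxwell-Sobolev inequalities for general incompatibilities.} arXiv preprint (2024).
\bibitem{HKL} Hardt, R.; Kinderlehrer, D.; Lin, F.-H.: \textit{Existence and partial regularity of static liquid crystal configurations.} Comm. Math. Phys. \textbf{105} (1986), pp. 547--570.
\bibitem{JN} Jeong, J.; Neff, P.: \textit{Existence, uniqueness and stability in linear Cosserat elasticity for weakest curvature conditions.} Math. Mech. Solids \textbf{15} (2010), pp. 78--95.
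\bibitem{LNO} Lankeit, J.; Neff, P.; Osterbrink, F.: \textit{Integrability conditions between the first and second Cosserat deformation tensor in geometrically nonlinear micropolar models and existence of minimizers.} Z. Angew. Math. Phys. \textbf{68} (2017), 11.
\bibitem{LMN} Lewintan, P.; M\"uller, S.; Neff, P.: \textit{Korn inequalities for incompatible tensor fields in three space dimensions with conformally invariant dislocation energy.} Calc. Var. PDE \textbf{60} (2021), 150.
\bibitem{MSZ} M\"uller, S.; Scardia, L.; Zeppieri, C.I.: \textit{Geometric rigidity for incompatible fields, and an application to strain-gradient plasticity.} Indiana Univ. Math. J. \textbf{63} (2014), pp. 1365--1396.
\bibitem{NBO} Neff, P.; B\^irsan, M.; Osterbrink, F.: \textit{Existence theorem for geometrically nonlinear Cosserat micropolar model under uniform convexity requirements.} J. Elasticity \textbf{121} (2015), pp. 119--141.
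\bibitem{NJ} Neff, P.; Jeong, J.: \textit{A new paradigm: the linear isotropic Cosserat model with conformally invariant curvature energy.} Z. Angew. Math. Mech. \textbf{89} (2009), pp. 107--122.
\bibitem{NM} Neff, P.; M\"unch, I.: \textit{Curl bounds Grad on $\mathrm{SO}(3)$.} ESAIM Control Optim. Calc. Var. \textbf{14} (2008), pp. 148--159.
\bibitem{Orn} Ornstein, D.: \textit{A non-inequality for differential operators in the $L_1$ norm.} Arch. Ration. Mech. Anal. \textbf{11} (1962), pp. 40--49.
\bibitem{Res} Reshetnyak, Yu.G.: \textit{Estimates for certain differential operators with finite-dimensional kernel.} Siberian Math. J. \textbf{11} (1970), pp. 315--326.
\bibitem{Shen} Shen, Z.: \textit{Periodic Homogenization of Elliptic Systems.} Operator Theory: Advances and Applications \textbf{269}, Birkh\"auser, Cham, 2018.
\end{thebibliography}
\end{document}
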